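\documentclass[reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks, linkcolor={blue}, citecolor={red}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Tr}{\mathrm{Tr}}

\title[Minimizers for a concave multi-particle model]{A short proof of existence and non-existence of minimizers for a concave multi-particle model}
\author{Claude}
\date{Autonomous unpublished manuscript}

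\begin{document}

\begin{abstract}
Gontier, Lahbabi and Rota Nodari found a concave local self-interaction for which two fermions have a ground state although a single one has none. We give a short, self-contained proof of this theorem and of its bosonic companion, critical mass included. The proof rests on concavity and on one compactness lemma. It needs no uniqueness, symmetry or sharp asymptotics of ground states, and no many-body concentration-compactness theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The model and the main results}

The purpose of this note is to prove the two main theorems of~\cite{GLR25} by elementary means. They concern the following model.

A \emph{state} is an operator $\gamma=\sum_i n_i|\phi_i\rangle\langle\phi_i|$ on $L^2(\R^d)$, with $n_i>0$ and $(\phi_i)$ orthonormal, whose mass $\Tr(\gamma)=\sum_i n_i$ and kinetic energy $\Tr(-\Delta\gamma)=\sum_i n_i\|\nabla\phi_i\|_2^2$ are finite. Its density is $\rho_\gamma=\sum_i n_i|\phi_i|^2$, and its energy is
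\[
    \boxed{\cE_\alpha(\gamma):=\Tr(-\Delta\gamma)+\int_{\R^d}F_\alpha(\rho_\gamma).}
\]
The nonlinearity depends on $\alpha>0$ and on two exponents $1<r<\frac{d+2}{d}<q$ through
\[
    F_\alpha(t):=\alpha^qF_1\Big(\frac t\alpha\Big),\qquad
    F_1(t):=\begin{cases}-t^q, & 0\le t\le1,\\ -\fa+\fb t-\fc t^r, & t\ge1.\end{cases}
\]
The constants $\fa=\frac{(q-1)(q-r)}{r}$, $\fb=\frac{q(q-r)}{r-1}$ and $\fc=\frac{q(q-1)}{r(r-1)}$ make the two branches agree to second order at $t=1$. For $\lambda>0$, the bosonic and fermionic ground state energies are
\[
    J_\alpha(\lambda):=\inf\{\cE_\alpha(\gamma):\ \Tr(\gamma)=\lambda\},\qquad
    I_\alpha(\lambda):=\inf\{\cE_\alpha(\gamma):\ \Tr(\gamma)=\lambda,\ \gamma\le1\},
\]
where $\gamma$ runs over states. For $\lambda\le1$ the Pauli condition $\gamma\le1$ is automatic, so the two problems are the same.

\begin{theorem}[Bosonic case]\label{th:bosons}
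Let $d\ge1$ and $\alpha>0$. There is a number $\lambda_c(\alpha)\in(0,\infty)$ such that $J_\alpha(\lambda)$ is attained if and only if $\lambda\ge\lambda_c(\alpha)$.
\end{theorem}

\begin{theorem}[Fermionic case]\label{th:fermions}
Suppose that $d\ge3$ and $q<2$. For every $\alpha$ in some non-empty open interval, $I_\alpha(1)$ is not attained, and $I_\alpha(2)$ is attained by a projector of rank two.
\end{theorem}

These are Theorems~1.1 and~1.2 of~\cite{GLR25}, where the first is stated for $d\ge2$. The more detailed fermionic statement~\cite[Theorem~4.4 and Corollary~4.5]{GLR25} is recovered in Remark~\ref{rem:thresholds}.

\subsection{What is known}

The proof of Theorem~\ref{th:fermions} in~\cite{GLR25} has three stages. The first and longest produces a bosonic minimizer at the critical mass, following~\cite{LR20}. It uses existence and uniqueness of the positive solution of the Euler--Lagrange equation for each multiplier $\mu>0$. It then determines the behaviour of that solution as $\mu\to0$, in three regimes of $q$, and as $\mu\to\infty$. The second stage shows that two distant copies of the minimizer attract each other, by expanding the energy with sharp bounds on the minimizer and its gradient. The third quotes Lewin's theorem~\cite{Lew11} that strict binding inequalities at integer masses imply existence.

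The trial state made of two copies, and the role of the condition $q<2$, are due to Gontier, Lewin and Nazar~\cite{GLN21}. For Lieb--Thirring inequalities, Frank, Gontier and Lewin carried out the same construction on the side of potentials, see~\cite{FGL21a} and~\cite[Section~6]{FGL21b}. Our Section~\ref{sec:binding} is indebted to both points of view.

The scalar problem has been studied for general nonlinearities by Shibata~\cite{Shi14} and by Jeanjean and Lu~\cite{JL22}. For $\lambda\ne\lambda_c$, Theorem~\ref{th:bosons} is contained in~\cite[Theorem~1.1]{JL22}, and we use the same splitting scheme. See~\cite[Remark~1.2]{JL22} for earlier existence results at the critical mass, and for the positivity of the multiplier by Pohozaev's identity. None of the results mentioned in this subsection is used below.

\subsection{Idea of the proof}

We keep the three stages and replace each by a direct argument.

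\smallskip
\underline{The critical mass.} We define $\lambda_c$ as the infimum of the masses of non-zero functions with non-positive energy. Such functions cannot spread out. One argument then covers all $\lambda\ge\lambda_c$, without using the equation.

\smallskip
\underline{Attraction.} We bound $F_\alpha$ from above by its tangent at the \emph{larger} of the two translated densities. This gives the inequality~\eqref{eq:two_copies}, valid at every distance, in which the only positive term is quadratic in the overlap. Nothing has to be expanded, and rough exponential bounds on the minimizer suffice.

\smallskip
\underline{Existence for two fermions.} If $I_\alpha(1)=0$, concavity gives $\cE_\alpha(\gamma)\ge(\Tr(\gamma)-1)_+\,I_\alpha(2)$ for fermionic states of mass at most $2$. Two pieces of masses $m$ and $2-m$ therefore have total energy at least $|m-1|\,I_\alpha(2)$. When $I_\alpha(2)<0$, this prevents a minimizing sequence from splitting.

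\section{General properties of the energy}

The function $F_\alpha$ is of class $C^1$ on $[0,\infty)$, with $F_\alpha(0)=F_\alpha'(0)=0$ and
\begin{equation}\label{eq:second_derivative}
    F_\alpha''(t)=-q(q-1)\min\{t^{q-2},\alpha^{q-r}t^{r-2}\}\qquad(t>0).
\end{equation}
It is thus strictly concave, and integration gives, with $C=C(q,r)$,
\begin{equation}\label{eq:growth}
    0\le-F_\alpha(t)\le-tF_\alpha'(t)\le C\alpha^{q-p}t^p\qquad\text{for all } t\ge0 \text{ and } p\in[r,q].
\end{equation}
For $U=(u_1,\dots,u_N)\in H^1(\R^d,\C^N)$, not necessarily orthonormal, we write
\[
    \gamma_U:=\sum_{i=1}^N|u_i\rangle\langle u_i|,\qquad
    \cF_\alpha(U):=\cE_\alpha(\gamma_U)=\int_{\R^d}|\nabla U|^2+\int_{\R^d}F_\alpha(|U|^2).
\]

We use two classical inequalities. The Hoffmann-Ostenhof inequality~\cite{HH77} reads $\Tr(-\Delta\gamma)\ge\|\nabla\sqrt{\rho_\gamma}\|_2^2$, so that $\cE_\alpha(\gamma)\ge\cF_\alpha(\sqrt{\rho_\gamma})$. Hence
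\begin{equation}\label{eq:scalar}
    J_\alpha(\lambda)=\inf\{\cF_\alpha(u):\ u\in H^1(\R^d),\ \|u\|_2^2=\lambda\},
\end{equation}
and if either problem has a minimizer then so does the other, with $u\ge0$. The Gagliardo--Nirenberg inequality states that, for $p>1$ with $(d-2)p<d$,
\begin{equation}\label{eq:GN}
    \int_{\R^d}|U|^{2p}\le C\,\|U\|_2^{d-(d-2)p}\,\|\nabla U\|_2^{d(p-1)}.
\end{equation}
It also holds on a unit cube $Q$, with $\|U\|_{H^1(Q)}$ in place of $\|\nabla U\|_2$.

Since $d(r-1)<2$, the case $p=r$ of~\eqref{eq:growth} and~\eqref{eq:GN} shows that~\eqref{eq:scalar} is finite. Unitary dilations preserve the constraints and make the kinetic energy as small as we like, while $F_\alpha\le0$. Therefore
\[
    -\infty<J_\alpha(\lambda)\le I_\alpha(\lambda)\le0.
\]

The next lemma is our only compactness tool. Its proof combines the arguments of Lions~\cite[Lemma~I.1]{Lio84} and of Brezis and Lieb~\cite{BL83}. The energies are allowed to tend to zero.

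\begin{lemma}[Non-vanishing and splitting]\label{lem:compactness}
Let $U_n\in H^1(\R^d,\C^N)\setminus\{0\}$ be bounded in $L^2$, with $\cF_\alpha(U_n)\le0$. After translations and extraction of a subsequence, $U_n$ converges weakly in $H^1$ to some $U\neq0$. Moreover, for any numbers $\theta_n\in(0,1]$ tending to $1$,
\begin{equation}\label{eq:splitting}
    \cF_\alpha(U_n)=\cF_\alpha(U)+\cF_\alpha\big(\theta_n(U_n-U)\big)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:growth} and~\eqref{eq:GN}, for each $p\in[r,q]$ with $(d-2)p<d$,
\[
    0<\|\nabla U_n\|_2^2\le C\int_{\R^d}|U_n|^{2p}\le C'\|\nabla U_n\|_2^{d(p-1)}.
\]
The choice $p=r$ shows that $(U_n)$ is bounded in $H^1$. A choice of $p$ slightly above $\frac{d+2}{d}$ shows that $\|\nabla U_n\|_2\ge c>0$. Taking $p=\frac{d+2}d$ and tiling $\R^d$ by unit cubes $Q$, we get
\[
    c^2\le C\sum_Q\int_Q|U_n|^{2+4/d}\le C'\|U_n\|_{H^1}^2\,\sup_Q\|U_n\|_{L^2(Q)}^{4/d}.
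\]
After translations, $\|U_n\|_{L^2(Q)}$ thus stays away from zero on a fixed cube. By Rellich's theorem, a subsequence converges weakly in $H^1$ and almost everywhere to some $U\ne0$.

Put $Z_n:=U_n-U$. The kinetic part of~\eqref{eq:splitting} follows from weak convergence. By~\eqref{eq:growth}, the function $j(z):=F_\alpha(|z|^2)$ on $\C^N$ satisfies $j(0)=0$ and $|\nabla j(z)|\le C|z|^{2r-1}$. For $|y|\le|z|$, both $|j(y+z)-j(z)|$ and $|j(y)|$ are then at most $C|y||z|^{2r-1}$. By symmetry in $y$ and $z$,
\[
    \int_{\R^d}|j(U_n)-j(U)-j(Z_n)|\le C\int_{\R^d}\big(|U||Z_n|^{2r-1}+|U|^{2r-1}|Z_n|\big).
\]
The sequences $|Z_n|^{2r-1}$ and $|Z_n|$ are bounded in $L^{2r/(2r-1)}$ and $L^{2r}$ respectively, and tend to zero almost everywhere, hence weakly. So the right side tends to zero. Finally, $\int|j(Z_n)-j(\theta_nZ_n)|\le C(1-\theta_n)\int|Z_n|^{2r}\to0$.
\end{proof}

\section{The bosonic problem}

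\subsection{The critical mass}

We set
\begin{equation}\label{eq:lambda_c}
    \boxed{\lambda_c(\alpha):=\inf\big\{\|u\|_2^2:\ u\in H^1(\R^d)\setminus\{0\},\ \cF_\alpha(u)\le0\big\}.}
\end{equation}
This number is finite, because for $u\neq0$ and $L$ large,
\[
    \cF_\alpha\big(u(\cdot/L)\big)=L^{d-2}\|\nabla u\|_2^2+L^d\int_{\R^d}F_\alpha(|u|^2)<0.
\]
It is positive, because by Lemma~\ref{lem:compactness} a minimizing sequence for~\eqref{eq:lambda_c} cannot tend to zero in $L^2$.

If $u(\bx)=\sqrt\alpha\,v(\alpha^{(q-1)/2}\bx)$, then $\cF_\alpha(u)$ is a positive multiple of $\cF_1(v)$. Comparing masses gives $\lambda_c(\alpha)=\alpha^{1-d(q-1)/2}\lambda_c(1)$, where the exponent is negative. There is thus a unique $\alpha_c>0$ with
\begin{equation}\label{eq:alpha_c}
    \lambda_c(\alpha_c)=1,\qquad\text{and}\qquad\lambda_c(\alpha)>1\quad\text{for }\alpha<\alpha_c.
\end{equation}

\subsection{Existence of a minimizer for $\lambda\ge\lambda_c$}

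Since $F_\alpha$ is concave and vanishes at $0$,
\begin{equation}\label{eq:concavity_scalar}
    \cF_\alpha(v)\ge t\,\cF_\alpha(v/\sqrt t)\qquad\text{for }0<t\le1.
\end{equation}
In particular, $\cF_\alpha(v)\ge\lambda^{-1}\|v\|_2^2\,J_\alpha(\lambda)$ whenever $\|v\|_2^2\le\lambda$.

\begin{proof}[Proof of Theorem~\ref{th:bosons}]
If $\lambda<\lambda_c$, every function of mass $\lambda$ has positive energy. As $J_\alpha(\lambda)\le0$, we conclude that $J_\alpha(\lambda)=0$ and that this infimum is not attained.

Let $\lambda\ge\lambda_c$. There are functions $u_n\ne0$ such that
\[
    \|u_n\|_2^2\to\lambda,\qquad\cF_\alpha(u_n)\le0,\qquad\limsup_{n\to\infty}\cF_\alpha(u_n)\le J_\alpha(\lambda).
\]
Indeed, if $J_\alpha(\lambda)<0$, take a minimizing sequence for~\eqref{eq:scalar}. If $J_\alpha(\lambda)=0$, take one for~\eqref{eq:lambda_c} and multiply it by $\sqrt{\lambda/\lambda_c}$; the energies remain non-positive by~\eqref{eq:concavity_scalar}.

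Let $u\ne0$ be the limit given by Lemma~\ref{lem:compactness}, and put $t:=\|u\|_2^2/\lambda\in(0,1]$. Then $\|u_n-u\|_2^2\to(1-t)\lambda<\lambda$. From~\eqref{eq:splitting} with $\theta_n=1$ and from~\eqref{eq:concavity_scalar}, we obtain
\[
    J_\alpha(\lambda)\ge t\,\cF_\alpha(u/\sqrt t)+(1-t)J_\alpha(\lambda).
\]
Hence $u/\sqrt t$, which has mass $\lambda$, is a minimizer.
\end{proof}

\subsection{The Euler--Lagrange equation at the threshold}\label{sec:EL}

Let $d\ge3$, write $F:=F_{\alpha_c}$, and let $u\ge0$ be a minimizer for $J_{\alpha_c}(1)$. We have $\cF_{\alpha_c}(u)\le0$, while $\cF_{\alpha_c}(su)>0$ for $0<s<1$ by~\eqref{eq:alpha_c}. So $\cF_{\alpha_c}(u)=0$. The functional is $C^1$ on $H^1$ by~\eqref{eq:growth}, so there is $\mu\in\R$ with
\begin{equation}\label{eq:EL}
    (-\Delta+V+\mu)u=0,\qquad V:=F'(u^2)\le0.
\end{equation}
We introduce
\[
    K(t):=F(t)-tF'(t).
\]
This function is increasing, as $K'(t)=-tF''(t)$, and equals $(q-1)t^q$ on $[0,\alpha_c]$. Testing~\eqref{eq:EL} against $u$ and subtracting $\cF_{\alpha_c}(u)=0$ gives
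\begin{equation}\label{eq:mu}
    \mu=\int_{\R^d}K(u^2)>0.
\end{equation}
The following consequence is standard, and we include its proof for completeness.

\begin{lemma}[Rough decay]\label{lem:decay}
The potential $V$ is bounded. For any $0<k<\sqrt\mu<\ell$, there are $c_\pm>0$ such that
\begin{equation}\label{eq:decay}
    c_-\re^{-\ell|\bx|}\le u(\bx)\le c_+\re^{-k|\bx|}\qquad\text{for all }\bx\in\R^d.
\end{equation}
\end{lemma}

\begin{proof}
We have $u=Y*(|V|u)$, where the kernel $Y$ of $(-\Delta+\mu)^{-1}$ is positive and lies in $L^s$ for $1\le s<\frac d{d-2}$, see~\cite[Theorem~6.23]{LL01}. Also $V\in L^{1/(r-1)}$, by~\eqref{eq:growth}. If $u\in L^a$ with $\frac{2d}{d-2}\le a<\infty$, the inequalities of H\"older and Young give $u\in L^b$ for all $b\in[a,\infty]$ with $\frac1a-\frac1b<\frac{d+2}d-r$. Starting from $a=\frac{2d}{d-2}$, we reach $b=\infty$ in finitely many steps. The last step writes $u$ as a convolution of functions with finite conjugate exponents, so $u$ is continuous and tends to zero at infinity. The same then holds for $V$. Moreover $u>0$, since $Y>0$.

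Let $h:=-\Delta+V+\mu$. For $\kappa>0$ and $\bx\ne0$,
\[
    h\,\re^{-\kappa|\bx|}=\Big(\mu-\kappa^2+V(\bx)+\frac{(d-1)\kappa}{|\bx|}\Big)\re^{-\kappa|\bx|}.
\]
Choose $L$ such that $V+\mu>0$ and $h\,\re^{-\ell|\bx|}\le0\le h\,\re^{-k|\bx|}$ for $|\bx|>L$. Then choose $c_\pm$ such that~\eqref{eq:decay} holds for $|\bx|\le L+1$. Let $f\in H^1$ be either $u-c_+\re^{-k|\bx|}$ or $c_-\re^{-\ell|\bx|}-u$. We have $hf\le0$ for $|\bx|>L$, and the positive part $f_+$ vanishes for $|\bx|\le L+1$. Testing against $f_+$ gives $\int\big(|\nabla f_+|^2+(V+\mu)f_+^2\big)\le0$, so $f_+=0$.
\end{proof}

\section{The fermionic problem}

\subsection{A lower bound from concavity}

Only $N=2$ is needed for Theorem~\ref{th:fermions}, but the next two proofs are the same for all $N$.

\begin{lemma}\label{lem:lower_bound}
Let $N\ge2$ and assume that $I_\alpha(1)=\dots=I_\alpha(N-1)=0$. Then $I_\alpha(N)$ is the infimum of $\cE_\alpha$ over projectors of rank $N$, and every state $\gamma\le1$ of mass $m\le N$ satisfies
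\begin{equation}\label{eq:lower_bound}
    \cE_\alpha(\gamma)\ge(m-N+1)_+\,I_\alpha(N).
\end{equation}
\end{lemma}

\begin{proof}
We write $\gamma=\sum_in_i|\phi_i\rangle\langle\phi_i|$ as an average of projectors, in the spirit of~\cite{Lie81}. Madow's systematic sampling~\cite{Mad49} does this explicitly, even when the rank is infinite. Cut $[0,m)$ into consecutive half-open intervals $A_i$ of lengths $n_i\le1$. For $s\in[0,1)$, let $P_s$ be the projector onto the span of those $\phi_i$ for which $A_i$ meets $s+\Z$.

Each $A_i$ contains at most one point of $s+\Z$, and contains one for a set of $s$ of measure $n_i$. Hence $\gamma=\int_0^1P_s\,\rd s$, and the rank of $P_s$ is the number of points of $s+\Z$ in $[0,m)$. This rank is $N$ if $s<m-N+1$. Otherwise it is at most $N-1$, and then $\cE_\alpha(P_s)\ge0$ by assumption. Let $E\ge I_\alpha(N)$ be the infimum of $\cE_\alpha$ over projectors of rank $N$. Jensen's inequality and Tonelli's theorem give
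\[
    \cE_\alpha(\gamma)\ge\int_0^1\cE_\alpha(P_s)\,\rd s\ge(m-N+1)_+\,E.
\]
The case $m=N$ shows that $E=I_\alpha(N)$.
\end{proof}

\subsection{Existence of a minimizer}

\begin{proposition}\label{prop:existence}
Let $N\ge2$. If $I_\alpha(1)=\dots=I_\alpha(N-1)=0$ and $I_\alpha(N)<0$, then $I_\alpha(N)$ is attained by a projector of rank $N$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:lower_bound}, there are orthonormal $N$-tuples $U_n$ with $0>\cF_\alpha(U_n)\to I_\alpha(N)$. Let $U\ne0$ be the limit given by Lemma~\ref{lem:compactness}, and put $Z_n:=U_n-U$ and $m:=\|U\|_2^2\in(0,N]$.

For an $N$-tuple $Z$, the Gram matrix $M(Z):=(\langle z_i,z_j\rangle)_{i,j}\ge0$ has the same non-zero eigenvalues as $\gamma_Z$. Weak convergence gives $M(Z_n)\to1-M(U)$. It follows that $0\le M(U)\le1$, and that $\theta_n:=\max\{1,\|M(Z_n)\|\}^{-1/2}$ tends to $1$. The states $\gamma_U$ and $\gamma_{\theta_nZ_n}$ satisfy the Pauli condition. Their masses are $m$ and $N-m+o(1)$, so both are at most $N$ for large $n$. By~\eqref{eq:splitting} and~\eqref{eq:lower_bound},
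\[
    I_\alpha(N)\ge\cE_\alpha(\gamma_U)+(1-m)_+\,I_\alpha(N)\ge\big[(m-N+1)_++(1-m)_+\big]\,I_\alpha(N).
\]
For $0<m<N$ the bracket is less than $1$, which contradicts $I_\alpha(N)<0$. So $m=N$, and hence $M(U)=1$. The first inequality now says that the projector $\gamma_U$ is a minimizer.
\end{proof}

\subsection{Two copies attract each other}\label{sec:binding}

We keep the notation of Section~\ref{sec:EL}. For $R>0$, let
\[
    u_\pm(\bx):=u(\bx\pm R\be_1),\qquad\varepsilon:=\int_{\R^d}u_+u_-\in(0,1),\qquad w:=\frac{u_--\varepsilon u_+}{\sqrt{1-\varepsilon^2}}.
\]
The functions $u_+$ and $w$ are orthonormal, so $\gamma_R:=|u_+\rangle\langle u_+|+|w\rangle\langle w|$ is a projector of rank two.

\begin{lemma}\label{lem:two_copies}
For every $R>0$,
\begin{equation}\label{eq:two_copies}
    \boxed{\cE_{\alpha_c}(\gamma_R)\le\frac{2\|V\|_\infty\,\varepsilon^2}{1-\varepsilon^2}-\int_{\R^d}K\big(\min\{u_+^2,u_-^2\}\big).}
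\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma:=\max\{u_+^2,u_-^2\}$ and $H:=-\Delta+F'(\sigma)+\mu$. A concave function lies below its tangents, so $F(\rho)\le F'(\sigma)\rho+K(\sigma)$. With $\rho=u_+^2+w^2$, this gives
\[
    \cE_{\alpha_c}(\gamma_R)\le\langle u_+,Hu_+\rangle+\langle w,Hw\rangle+\int_{\R^d}K(\sigma)-2\mu.
\]
By~\eqref{eq:mu}, $2\mu=\int\big(K(u_+^2)+K(u_-^2)\big)$. The last two terms therefore add up to $-\int K(\min\{u_+^2,u_-^2\})$.

By~\eqref{eq:EL}, $Hu_\pm=\big(F'(\sigma)-F'(u_\pm^2)\big)u_\pm$. Since $F'$ is non-positive and decreasing,
\[
    -\|V\|_\infty\,u_\pm\le Hu_\pm\le0.
\]
Thus $\langle u_\pm,Hu_\pm\rangle\le0$, and
\[
    (1-\varepsilon^2)\langle w,Hw\rangle=\langle u_-,Hu_-\rangle+\varepsilon^2\langle u_+,Hu_+\rangle-2\varepsilon\langle u_-,Hu_+\rangle\le2\|V\|_\infty\,\varepsilon^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fermions}]
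Since $q<2$, we can choose $0<k<\sqrt\mu<\ell$ with $q\ell<2k$. We have $|\bx+R\be_1|+|\bx-R\be_1|\ge2\max\{R,|\bx|\}$, so the upper bound in~\eqref{eq:decay} yields, for $R\ge1$,
\[
    \varepsilon\le c_+^2\int_{\R^d}\re^{-2k\max\{R,|\bx|\}}\,\rd\bx\le CR^d\re^{-2kR}.
\]
The lower bound gives $u_\pm\ge c_-\re^{-\ell(R+1)}$ on the unit ball. Recall that $K\ge0$ is increasing and equals $(q-1)t^q$ near zero. For $R$ large enough,~\eqref{eq:two_copies} therefore implies
\[
    \cE_{\alpha_c}(\gamma_R)\le CR^{2d}\re^{-4kR}-c\,\re^{-2q\ell R}<0.
\]

Fix such an $R$. By~\eqref{eq:growth} with $p=r$ and dominated convergence, $\alpha\mapsto\cE_\alpha(\gamma_R)$ is continuous. Hence $I_\alpha(2)<0$ for all $\alpha<\alpha_c$ close enough to $\alpha_c$. For these $\alpha$ we have $\lambda_c(\alpha)>1$, so $I_\alpha(1)=J_\alpha(1)=0$ is not attained. Proposition~\ref{prop:existence} shows that $I_\alpha(2)$ is attained by a projector of rank two.
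\end{proof}

\begin{remark}[The thresholds for $N$ fermions]\label{rem:thresholds}
By~\eqref{eq:second_derivative}, $I_\alpha(N)$ is non-increasing in $\alpha$. As in~\cite{GLR25}, put $\alpha_c^{(N)}:=\inf\{\alpha>0:\ I_\alpha(N)<0\}$. Inequality~\eqref{eq:concavity_scalar} is strict for $t<1$ and $v\ne0$. Applied to a minimizer of mass $\lambda_c$, it gives $J_\alpha(\lambda)<0$ for $\lambda>\lambda_c(\alpha)$, so $\alpha_c^{(1)}=\alpha_c$. For $q<2$, we have thus proved that $\alpha_c^{(2)}<\alpha_c^{(1)}$, and that Theorem~\ref{th:fermions} holds on the whole interval $(\alpha_c^{(2)},\alpha_c^{(1)})$.

The other two assertions of~\cite[Theorem~4.4]{GLR25} do not require $q<2$. If $\alpha>\inf_N\alpha_c^{(N)}$, there is a least $N$ with $I_\alpha(N)<0$. This infimum is attained, by Theorem~\ref{th:bosons} if $N=1$ and by Proposition~\ref{prop:existence} otherwise. Finally, $\inf_N\alpha_c^{(N)}>0$, by the argument of~\cite{GLR25}. The Lieb--Thirring inequality~\cite{LT76} states that $\Tr(-\Delta\gamma)\ge c_d\int\rho_\gamma^{(d+2)/d}$ for all states $\gamma\le1$, with $c_d>0$. Together with~\eqref{eq:growth} for $p=\frac{d+2}d$, it shows that all these states have non-negative energy when $\alpha$ is small.
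\end{remark}

\end{document}
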